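\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{thm}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defnot}[thm]{Definitions and Notation}
\newtheorem{dbsing}[thm]{DB singularities}

\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sM}{\mathscr M}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Log canonical centers are Du Bois: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Log canonical singularities are usually not rational, but Koll\'ar and Kov\'acs showed that they are always \emph{Du Bois} (\emph{DB} for short). This is the reason why the cohomology of the structure sheaf does not jump in flat, proper families of log canonical varieties. The purpose of this note is to derive their theorem directly from a standard vanishing theorem on smooth varieties. The best known case is the following.

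\begin{thm}[{\cite[1.4]{KK10}}]\label{thm:weak}
If $(X,\Delta)$ is an lc pair, then $X$ is DB, and so is every reduced union of lc centers of $(X,\Delta)$.
\end{thm}

We prove the full relative statement, of which \eqref{thm:weak} is the case $f=\id_X$.

\begin{thm}[{\cite[1.5]{KK10}}]\label{thm:main}
Let $(Y,\Delta)$ be an lc pair, $X$ a normal variety, and $f:Y\to X$ a proper surjective morphism with connected fibers such that $K_Y+\Delta\sim_{\bQ,f}0$. Then $X$ is DB, and so is the reduced image under $f$ of any union of lc centers of $(Y,\Delta)$.
\end{thm}

Several proofs are known. The original one uses dlt models, which come from \cite{BCHM10}, a connectedness theorem obtained by running the minimal model program (MMP), and the decomposition theorem of \cite{Kol86b}. The version in \cite[Chapter 6]{Kol13} also rests on the MMP. Fujino and Liu \cite{FL22} replace the MMP by a canonical bundle formula for reducible varieties \cite{Fuj22}, which depends on variations of mixed Hodge structure. Park \cite{Par23} uses mixed Hodge modules.

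None of these tools is needed here, nor is any result on adjunction or on the intersections, normality or seminormality of lc centers. Apart from resolution of singularities and the basic properties of the Deligne--Du Bois complex, we use two results, both older than \eqref{thm:main}. One is Kov\'acs's splitting criterion \eqref{thm:kovacs}. The other is the Ambro--Fujino form of Koll\'ar's vanishing theorem \eqref{thm:vanishing}, for a line bundle on a smooth irreducible variety.

Let us call a subvariety of $X$ an \emph{$f$-center} if it is either $X$ itself or the image of an lc center of $(Y,\Delta)$. The technical result behind the proof allows us to add $f$-centers one at a time.

\begin{thm}\label{thm:split}
In the setting of \eqref{thm:main}, assume that $X$ is affine and $K_Y+\Delta\sim_{\bQ}0$. Let $W$ be a union of $f$-centers, $Z$ an irreducible component of $W$, and $V$ the union of all $f$-centers that are contained in $W$ and are different from $Z$. Then there is a resolution $p:Z'\to Z$ such that $D:=p^{-1}(Z\cap V)_{\red}$ is an snc divisor and the natural map
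\[
\varrho:\sI_{V\subseteq W}\to Rp_*\sO_{Z'}(-D)
\]
has a left inverse in the derived category of $\sO_W$-modules.
\end{thm}

To get the left inverse it is enough to map $\sO_{Z'}(-D)$, compatibly with $\varrho$, to a sheaf $\sM$ with $Rp_*\sM\simeq\sI_{V\subseteq W}$. The closest earlier argument is \cite[Lemma 3.3]{FL22}. There, after a reduction to the normal irreducible case, $\sM$ is a line bundle supplied by the canonical bundle formula. Our observation is that one does not need to know the structure of $\sM$. We obtain $Z'$ by blowing up a space that contains $X$, push forward two line bundles from a resolution of $Y$ \emph{only as far as this blow-up}, and let $\sM$ be the quotient of the two direct images.

The other ingredients have been used before. The two line bundles come from \cite[\S 4]{Amb03}. Adding an exceptional divisor in order to get a splitting is the method of \cite{Kov00} and \cite[4.1]{KK10}. Vanishing for direct images on a birational model of the base goes back to \cite{Kol86a}.

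\begin{defnot}
Schemes are separated and of finite type over $\mathbb C$; other algebraically closed fields of characteristic $0$ are covered by the Lefschetz principle. Varieties are irreducible. Closed subsets are given the reduced structure, and $\sI_{V\subseteq W}$ is the ideal sheaf of $V$ in $W$. We omit push-forwards by closed embeddings from the notation. The abbreviation \emph{snc} stands for simple normal crossing, and snc divisors are allowed to be empty.

In an \emph{lc pair} $(Y,\Delta)$ the variety $Y$ is normal and $\Delta$ is an effective $\bQ$-divisor; see \cite{KM98}. An \emph{lc center} is the image in $Y$ of a divisor over $Y$ with discrepancy $-1$. There are finitely many lc centers, since each is the image of a stratum on a fixed log resolution. A \emph{boundary} is a $\bQ$-divisor with coefficients in $[0,1]$.
\end{defnot}

\begin{dbsing}\label{say:db}
To a scheme $T$ one associates the complex $\Om^0_T$, the zeroth graded piece of its Deligne--Du Bois complex, together with a map $\sO_T\to\Om^0_T$ in the derived category of $\sO_T$-modules. One says that $T$ is \emph{DB} if this map is an isomorphism. This is a Zariski local condition, and it holds for smooth varieties and for reduced snc divisors on them. A morphism $\phi:T'\to T$ induces a map $\Om^0_T\to R\phi_*\Om^0_{T'}$, which is compatible with composition and with $\sO_T\to R\phi_*\sO_{T'}$. For these facts see \cite{DB81} or \cite[\S 6.1]{Kol13}.
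\end{dbsing}

\section{Left inverses and the Du Bois property}

We start by recalling Kov\'acs's criterion.

\begin{thm}[{\cite[2.3]{Kov99}}]\label{thm:kovacs}
A reduced scheme $T$ is DB if $\sO_T\to\Om^0_T$ has a left inverse.
\end{thm}

The next lemma is a special case of \cite[1.6]{KK10}; see also \cite{Kov12}. We deduce it directly from \eqref{thm:kovacs}.

\begin{lem}\label{lem:criterion}
Let $W$ be a reduced scheme and $V\subseteq W$ a closed subset that is DB. Let $p:Z'\to W$ be a proper morphism from a smooth variety such that $D:=p^{-1}(V)_{\red}$ is an snc divisor. If $\varrho:\sI_{V\subseteq W}\to Rp_*\sO_{Z'}(-D)$ has a left inverse, then $W$ is DB.
\end{lem}

\begin{proof}
Since $V$, $Z'$ and $D$ are DB, \eqref{say:db} gives the two commutative squares on the right of the diagram below. Choose $\mathsf K$ so that the middle row is an exact triangle, and choose $\alpha$ and $\beta$ so that we get morphisms of triangles.
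\[
\xymatrix{
\sI_{V\subseteq W}\ar[r]\ar[d]_\alpha & \sO_W\ar[r]\ar[d]_\lambda & \sO_V\ar[r]^-{\delta}\ar@{=}[d] & \sI_{V\subseteq W}[1]\\
\mathsf K\ar[r]\ar[d]_\beta & \Om^0_W\ar[r]\ar[d] & \sO_V\ar[r]^-{\delta'}\ar[d] & \mathsf K[1]\\
Rp_*\sO_{Z'}(-D)\ar[r] & Rp_*\sO_{Z'}\ar[r] & Rp_*\sO_D\ar[r]^-{+1} &
}
\]
A map from a sheaf to a complex without negative cohomology is determined by its effect on $h^0$. The maps $h^0(\beta\circ\alpha)$ and $h^0(\varrho)$ have the same composite with the injection $p_*\sO_{Z'}(-D)\to p_*\sO_{Z'}$, so $\beta\circ\alpha=\varrho$. Hence $\alpha$ has a left inverse $\alpha'$.

From $\delta'=\alpha[1]\circ\delta$ we get $\alpha'[1]\circ\delta'=\delta$. Thus $\alpha'$ and $\id_{\sO_V}$ extend to a morphism of triangles from the second row to the first. Let $\lambda':\Om^0_W\to\sO_W$ be its middle term. Then $(\id,\lambda'\circ\lambda,\id)$ is an endomorphism of the first row, so $\lambda'\circ\lambda$ is an isomorphism by the five lemma. Therefore $\lambda$ has a left inverse, and \eqref{thm:kovacs} applies.
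\end{proof}

\section{Embedded resolution and vanishing}

In this section we state the two standard results used in the proof of \eqref{thm:split}.

\begin{thm}[Hironaka \cite{Hir64}; see also {\cite[Chapter 3]{Kol07}}]\label{thm:resolution}
Let $P$ be a smooth affine variety, $Z\subsetneq P$ a closed subvariety, and $V\subset P$ a closed subset not containing $Z$. Then there are a closed subset $\Sigma\subset V\cup Z$ not containing $Z$, and a composite $\pi:P'\to P$ of blow-ups of smooth subvarieties lying over $\Sigma$, such that
\begin{enumerate}
\item the birational transform $Z'$ of $Z$ is smooth,
\item $F:=\pi^{-1}(V)_{\red}$ is a divisor and $F|_{Z'}$ is a reduced snc divisor, and
\item there is an effective divisor $G$ on $P'$ such that $\pi(\supp G)\subseteq\Sigma$ and $-G$ is $\pi$-ample.
\end{enumerate}
\end{thm}

Here one first makes the preimage of $V$ an snc divisor. Then one takes an embedded resolution of the birational transform of $Z$ that has simple normal crossings with the total transform of this divisor. Property (3) holds for any composite of blow-ups over $\Sigma$: take for $G$ a suitable positive combination of the pull-backs of the successive exceptional divisors.

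\begin{thm}[{\cite[3.2]{Amb03}, \cite[6.3(ii)]{Fuj11}}]\label{thm:vanishing}
Let $g:U\to T$ and $\pi:T\to S$ be projective morphisms of varieties, with $U$ smooth. Let $\Theta$ be a boundary on $U$ with snc support, $L$ a Cartier divisor on $U$, and $H$ a $\pi$-ample $\bQ$-Cartier $\bQ$-divisor on $T$. If $L\sim_{\bQ}K_U+\Theta+g^*H$, then
\[
R^i\pi_*\bigl(g_*\sO_U(L)\bigr)=0\qquad\text{for all } i>0.
\]
\end{thm}

\begin{rem}
The morphism $g$ need not be surjective, since $T$ may be replaced by $g(U)$. For $\lfloor\Theta\rfloor=0$ the statement is Koll\'ar's vanishing theorem. In \cite[\S\S 5--6]{Fuj11} the general case is derived from the mixed Hodge structure on the compactly supported cohomology of a smooth variety, without the MMP or the theory of quasi-log varieties. The torsion-free half of \cite[3.2]{Amb03} is already among the tools of \cite{KK10}; we do not need that half.
\end{rem}

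\section{Splitting along a center}

\begin{proof}[Proof of \eqref{thm:split}]\refstepcounter{thm}
Note that $Z$ is an $f$-center, $W=V\cup Z$, and $Z\not\subseteq V$. In particular $V\neq X$.

\medskip\noindent
{\sc Step 1:} \emph{Blowing up the base.}
Embed $X$ as a proper closed subvariety of an affine space $P$. Let $\Sigma$, $\pi:P'\to P$, $Z'$, $F$ and $G$ be as in \eqref{thm:resolution}. Set $p:=\pi|_{Z'}$, so that $D=F|_{Z'}$. Since $\Sigma$ lies in $W$ and does not contain $Z$, the definition of $V$ shows that
\begin{equation}\label{eq:sigma}
\text{every $f$-center contained in $\Sigma$ is contained in $V$.}
\end{equation}

As $X\not\subseteq\Sigma$, the morphism $f$ lifts to a rational map $Y\dashrightarrow P'$. By Chow's lemma and resolution of singularities, there is a resolution $\mu:\wt Y\to Y$ on which this map becomes a projective morphism $g$:
\[
\xymatrix{
\wt Y\ar[rr]^g\ar[d]_\mu && P'\ar[d]^\pi & Z'\ar@{_{(}->}[l]\ar[d]^p\\
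Y\ar[r]^f & X\ar@{^{(}->}[r] & P & Z.\ar@{_{(}->}[l]
}
\]
The image of $g$ is not contained in $\supp G$, so $g^*G$ is an effective divisor. Put $\wt f:=f\circ\mu$ and write $K_{\wt Y}+\Gamma=\mu^*(K_Y+\Delta)$ with $\mu_*\Gamma=\Delta$. Since $(Y,\Delta)$ is lc, the coefficients of $\Gamma$ are at most $1$. Hence
\[
\Gamma=E+\{\Gamma\}-B,
\]
where $E$ is the sum of the components with coefficient $1$, $\{\Gamma\}$ is the fractional part, and $B$ is an effective integral divisor. Neither $\{\Gamma\}$ nor $B$ has a component in common with $E$. The image under $\wt f$ of any component of $E$ is an $f$-center. After blowing up $\wt Y$ further we may assume that, conversely, every $f$-center other than $X$ is the image of a component of $E$, and that $\supp\Gamma\cup\supp g^*G$ is an snc divisor.

Because $\Delta$ is effective, $B$ is $\mu$-exceptional. As $X$ and $Y$ are normal and $f$ has connected fibers, it follows that
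\begin{equation}\label{eq:B}
\wt f_*\sO_{\wt Y}(B)=f_*\sO_Y=\sO_X.
\end{equation}

\medskip\noindent
{\sc Step 2:} \emph{Two sheaves without higher direct images.}
Let $C$ be either $V$ or $W$. If $C\neq X$, let $E_C$ be the sum of the components of $E$ that $\wt f$ maps into $C$, and define a sheaf on $P'$ by
\[
\sJ_C:=g_*\sO_{\wt Y}(B-E_C).
\]
If $C=X$, set $\sJ_C:=0$. In all cases $\sJ_W\subseteq\sJ_V\subseteq g_*\sO_{\wt Y}(B)$.

\begin{claim}\label{claim}
Under the identification \eqref{eq:B} we have $\pi_*\sJ_C=\sI_{C\subseteq X}$. Moreover, $R^i\pi_*\sJ_C=0$ for $i>0$.
\end{claim}

\begin{proof}
We may assume that $C\neq X$. By \eqref{eq:B}, the sheaf $\pi_*\sJ_C=\wt f_*\sO_{\wt Y}(B-E_C)$ is an ideal of $\sO_X$. The divisor $E_C$ is reduced and has no component in common with $B$, so this ideal consists of the functions whose pull-back vanishes on $E_C$. These are the functions that vanish on $\wt f(E_C)$, and $\wt f(E_C)=C$ because $C$ is a union of $f$-centers.

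If a component of $E$ lies in $\supp g^*G$, then its image in $X$ is an $f$-center contained in $\Sigma$. By \eqref{eq:sigma} this image lies in $V\subseteq C$, so the component belongs to $E_C$. Thus $E-E_C$ and $g^*G$ have no common component, and for rational $0<\varepsilon\ll1$,
\[
\Theta:=(E-E_C)+\{\Gamma\}+\varepsilon g^*G
\]
is a boundary with snc support. From $K_{\wt Y}+\Gamma\sim_{\bQ}0$ we obtain
\[
B-E_C\sim_{\bQ}K_{\wt Y}+\Theta+g^*(-\varepsilon G).
\]
Since $-\varepsilon G$ is $\pi$-ample, \eqref{thm:vanishing} gives the required vanishing.
\end{proof}

\noindent
{\sc Step 3:} \emph{Their quotient.}
Let $\sM:=\sJ_V/\sJ_W$. We check that $\sM$ is annihilated by $\sI_{Z'\subseteq P'}$. If $W=X$, then $Z=X$ and $g(\wt Y)=Z'$, so this is clear. Otherwise, the image in $X$ of any component of $E_W-E_V$ is an $f$-center that lies in $W$ but not in $V$, so it equals $Z$. Since $\pi$ is an isomorphism over the generic point of $Z$, the morphism $g$ maps this component onto $Z'$. Hence a local section of $\sI_{Z'\subseteq P'}$ pulls back to a function that vanishes on the reduced divisor $E_W-E_V$, and so it multiplies $\sJ_V$ into $\sJ_W$.

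We may therefore regard $\sM$ as an $\sO_{Z'}$-module. Push forward the sequence $0\to\sJ_W\to\sJ_V\to\sM\to0$ by $\pi$. By \eqref{claim} we get $R^ip_*\sM=0$ for $i>0$ and
\begin{equation}\label{eq:M}
Rp_*\sM\simeq p_*\sM=\sI_{V\subseteq X}/\sI_{W\subseteq X}=\sI_{V\subseteq W}.
\end{equation}

\medskip\noindent
{\sc Step 4:} \emph{The left inverse.}
We have $g(E_V)\subseteq F$, so pulling back functions by $g$ defines a map $\sO_{P'}(-F)\to\sJ_V$. By Step 3, its composite with $\sJ_V\to\sM$ factors through a map
\[
\sigma:\sO_{Z'}(-D)=\sO_{P'}(-F)\otimes\sO_{Z'}\longrightarrow\sM.
\]
In the derived category of $\sO_W$-modules, consider the composite
\[
\sI_{V\subseteq W}\xrightarrow{\ \varrho\ }Rp_*\sO_{Z'}(-D)\xrightarrow{\ Rp_*\sigma\ }Rp_*\sM\simeq\sI_{V\subseteq W}.
\]
It is a map between sheaves, so we can compute it on sections. Let $a$ be a local section of $\sI_{V\subseteq W}$ and extend it to a local function $b$ on $P$. Then $b$ vanishes on $V$, and $\varrho(a)$ is the restriction to $Z'$ of the section $\pi^*b$ of $\sO_{P'}(-F)$. The map $\sigma$ sends it to the class of $g^*\pi^*b=\wt f^*(b|_X)$. Under \eqref{eq:M} this class corresponds to $b|_W=a$. The composite is thus the identity, and $\varrho$ has a left inverse.
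\end{proof}

\section{Unions of centers are Du Bois}

The main theorem now follows by induction.

\begin{proof}[Proof of \eqref{thm:main}]
We have to show that every union $W$ of $f$-centers is DB. The question is local on $X$, so we may assume that $X$ is affine and $K_Y+\Delta\sim_{\bQ}0$.

We use induction on the number of $f$-centers contained in $W$. If $W$ is empty, there is nothing to prove. Otherwise choose $Z$ and $V$ as in \eqref{thm:split}. Since $V\subset W$ and $Z\not\subseteq V$, the inductive hypothesis shows that $V$ is DB. Then $W$ is DB by \eqref{thm:split} and \eqref{lem:criterion}.
\end{proof}

The same splitting also recovers the rationality of minimal centers, cf.\ \cite[1.10]{Fuj22} and \cite{Par23}.

\begin{cor}
In the setting of \eqref{thm:main}, let $Z$ be an $f$-center and $V$ the union of the $f$-centers properly contained in $Z$. Then $Z\setminus V$ has rational singularities.
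\end{cor}

\begin{proof}
Work locally on $X$ and apply \eqref{thm:split} with $W=Z$. Over $Z\setminus V$ we obtain a left inverse of $\sO_Z\to Rp_*\sO_{Z'}$. As $Z'$ is smooth, this implies that the singularities are rational by \cite[Theorem 1]{Kov00}.
\end{proof}

\begin{rem}
The effectivity of $\Delta$ was used only to obtain \eqref{eq:B}. The proof therefore also gives the version in \cite{Par23}, where $\Delta$ may have negative coefficients and one assumes that $f_*\sO_Y(\lceil-\Delta^{<1}\rceil)=\sO_X$. Here $\Delta^{<1}$ is the part of $\Delta$ with coefficients less than $1$. The further extension of \eqref{thm:main} to arbitrary quasi-log canonical pairs \cite{FL22} is not treated in this note.
\end{rem}

\end{document}
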